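\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bF}{\mathbf F}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\mathbf r}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\Hk}{\mathsf H}
\newcommand{\R}{\mathbb R}
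\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Modal bases of closed electromagnetic waveguides\\ with arbitrary contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the modes of a waveguide with a perfectly conducting wall and a bounded Lipschitz cross section. The coefficients $\epsilon,\mu$ are scalar, bounded, uniformly positive and of bounded variation, and their contrast is arbitrary. We prove that the tangential electric and magnetic fields of the modes and associated modes form Riesz bases with parentheses in $\bH_0(\curl)$ and $\bH(\curl)$, and in the corresponding trace spaces. For radial coefficients on a disc no regularity is needed. For step index fibers the parentheses have size at most two, and an explicit phase $\Theta$ decides whether they can be removed. They can if $\Theta<\pi/2$. If $\Theta>\pi/2$, the frequency is real and the refractive index jumps at each interface, then for generic radii there are infinitely many complex modes and no Riesz basis of root vectors exists. The proofs rest on a perturbation theorem that needs no spectral gaps and on the phase shifts of Bessel functions at the interfaces.
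\end{abstract}

\section{Introduction}

Radiation conditions and transparent boundary conditions for waveguides are usually formulated by expanding the tangential fields into modes. One therefore wants to know that this expansion converges, and is stable, in the energy and trace spaces of Maxwell's equations. For a homogeneous filling this follows from the spectral theorem. For a heterogeneous filling the modal problem is not selfadjoint, and complex wavenumbers occur already in circular guides with two layers \cite{VK}.

For general cross sections the results known to us concern completeness, see \cite{BDS,SS,HM}. Root vectors of cylindrical guides are studied further in \cite{BDM}. We could not consult its full text, and it may overlap with the radial case of our Theorem~\ref{thm:general}. The closest work is that of Halla \cite{Halla}. He treats circular step index fibers whose coefficients are sufficiently close to constants, and proves that the modes form Riesz bases in $\bH_0(\curl)$, $\bH(\curl)$ and the trace spaces. The admissible contrast is not quantified, and he does not expect basis properties for general configurations.

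We remove the restrictions on the contrast and on the geometry. Theorem~\ref{thm:general} gives Riesz bases \emph{with parentheses} for every Lipschitz cross section and all coefficients of bounded variation. This includes discontinuous fillings with corners and junctions. Theorem~\ref{thm:fiber} returns to step index fibers. There parentheses of size two always suffice, and the smallness assumption of \cite{Halla} is replaced by a sharp condition that involves neither the radii nor the frequency. The same theorem shows that parentheses cannot be omitted from Theorem~\ref{thm:general}, not even for small contrast.

We use the reformulation of the modal problem from \cite{Halla}, which builds on \cite{HM}. The classical theorems of Katsnelson and of Markus and Matsaev \cite[\S6]{Markus} give bases with parentheses in two dimensions for bounded perturbations, but an interface produces an unbounded one. The theory of local subordination \cite{Shk,MS19,MS26} admits such perturbations, but needs control of the gaps or of the local density of the eigenvalues. Our main tool, Theorem~\ref{thm:abstract}, asks only for a bound on average over all eigenfunctions below a given level. Selecting contours by a lower bound for a determinant is an idea of Markus and Matsaev. We combine it with the Cayley transform familiar from the theory of characteristic functions. The cluster estimates for fibers follow the method of Mityagin and Siegl \cite{MS19}. The factor $\nu^{1/6}$ in the trace bound has its counterpart for small contrast in \cite{Halla}.

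Section~\ref{sec:evp} states and reformulates the eigenvalue problem. Section~\ref{sec:bessel} treats Bessel functions and defines $\Theta$. Section~\ref{sec:sa} collects estimates for the selfadjoint part. Section~\ref{sec:nsa} contains the perturbation theory and the main results.

\section{The modal eigenvalue problem}\label{sec:evp}

\subsection{Setting and assumptions}

Let $\Gamma\subset\R^2$ be a bounded Lipschitz domain and $\omega\in\mathbb C\setminus\{0\}$. Let $\epsilon,\mu\in L^\infty(\Gamma)$ be real and uniformly positive, and put $\kappa:=\epsilon\mu$. We consider three classes.
\begin{itemize}
\item[(BV)] $\epsilon,\mu\in BV(\Gamma)$.
\item[(R)] $\Gamma$ is the unit disc and $\epsilon,\mu$ are radial.
\item[(S)] (R) holds and $(\epsilon,\mu)=(\epsilon_j,\mu_j)$ for $r_{j-1}<r<r_j$, $j=1,\dots,N$. Here $N\ge2$, $r_0=0$, $r_N=1$, and $\br=(r_1,\dots,r_{N-1})$ belongs to $\cR:=\{0<r_1<\dots<r_{N-1}<1\}$.
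\end{itemize}
Constants $c,C>0$ may depend on $\Gamma,\epsilon,\mu,\omega$, but not on the eigenvalue or the angular order. In case (S) they are locally uniform in $\br$. The $L^2(\Gamma)$ product $\ip\cdot\cdot$ is linear in its first argument. We write
\[
R(u_1,u_2):=(-u_2,u_1),\qquad \curl\mathbf u:=\partial_1u_2-\partial_2u_1,\qquad \Curl u:=(\partial_2u,-\partial_1u),
\]
so that $R\Curl=\nabla$ and $\dv R=-\curl$.

Let $H^s_{\overline\Gamma}$ consist of the elements of $H^s(\R^2)$ supported in $\overline\Gamma$. For $s\in[-1,0]$ let $\bH^s(\curl)$ and $\bH^s_0(\curl)$ be the spaces of fields whose components and curl lie in $H^s(\Gamma)$ and $H^s_{\overline\Gamma}$, respectively. For $s=0$ these are $\bH(\curl)$ and $\bH_0(\curl)$, and for $s=-1/2$ they are the trace spaces. The homotopy formulas of \cite[Thm.~4.6]{CM} give a linear decomposition, independent of $s$,
\begin{equation}\label{eq:reg}
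\bF=\nabla p+\mathbf z,
\end{equation}
such that $\bF\mapsto(p,\mathbf z)$ is bounded from $\bH^s(\curl)$ to $H^{s+1}(\Gamma)^3$. They give another one that is bounded from $\bH_0^s(\curl)$ to $(H^{s+1}_{\overline\Gamma})^3$. Both families are thus retracts of Sobolev scales, and hence are interpolation scales.

\begin{definition}
Finite dimensional subspaces $Y_n$ of a Hilbert space form a \emph{Riesz basis of subspaces} if every $y$ has a unique expansion $y=\sum y_n$ with $y_n\in Y_n$, and $\sum\|y_n\|^2\asymp\|y\|^2$. The root vectors of an operator form a \emph{Riesz basis with parentheses} if there is such a family with each $Y_n$ spanned by root vectors. We call $\dim Y_n$ the size of the $n$-th parenthesis.
\end{definition}

Size one means an ordinary Riesz basis, after normalization. A \emph{resolution} is a family of mutually disjoint projections $\Delta_n$ of finite rank such that $\sum\Delta_n=I$ strongly and all finite sums $\sum\pm\Delta_n$ are uniformly bounded. By averaging over the signs, the resolutions are exactly the coordinate projections of Riesz bases of subspaces. The transposed projections form a resolution of the dual space.

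\subsection{The modal eigenvalue problem}

Fields $(\bE,E_3)e^{-\alpha z-i\omega t}$ and $(\bH,H_3)e^{-\alpha z-i\omega t}$ solve Maxwell's equations in $\Gamma\times\R$ with a perfectly conducting wall if $\bE\in\bH_0(\curl)$, $E_3\in H^1_0(\Gamma)$ and
\begin{align*}
-i\omega\epsilon\bE&=\Curl H_3-\alpha R\bH,& -i\omega\epsilon E_3&=\curl\bH,\\
i\omega\mu\bH&=\Curl E_3-\alpha R\bE,& i\omega\mu H_3&=\curl\bE.
\end{align*}
Let $M_E:=\Curl\mu^{-1}\curl-\omega^2\epsilon$ and $M_H:=\Curl\epsilon^{-1}\curl-\omega^2\mu$, defined weakly as maps from $\bH_0(\curl)$ and $\bH(\curl)$ to their duals. Eliminating $E_3,H_3$ gives
\[
M_E\bE=i\omega\alpha R\bH,\qquad M_H\bH=-i\omega\alpha R\bE .
\]
As in \cite{Halla}, \emph{we assume that $\omega$ is not a cut-off frequency}. This means that $M_E$ and $M_H$ are invertible, and it excludes only a discrete set of real $\omega$. With $\lambda:=\alpha^2$ the problem becomes $\bE=\lambda K_E\bE$, or $\bH=\lambda K_H\bH$, where
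\[
K_E:=\omega^2M_E^{-1}RM_H^{-1}R\ \text{ on }\bH_0(\curl),\qquad K_H:=\omega^2M_H^{-1}RM_E^{-1}R\ \text{ on }\bH(\curl).
\]
The \emph{electric root vectors} for $\lambda$ are the nonzero elements of $\bigcup_n\ker(I-\lambda K_E)^n$. The \emph{magnetic} ones are defined with $K_H$. The eigenvectors are the modes. The other root vectors are the associated modes, whose fields carry polynomial factors in $z$.

\subsection{The tangential electric field formulation}

Let $\cH$ be the space of pairs $x=(\bv,w)\in L^2(\Gamma)^2\times L^2(\Gamma)$ with $\dv(\mu^{-1}\bv)=0$, normed by $\|x\|^2=\ip{\mu^{-1}\bv}\bv+\ip{\epsilon w}w$. Let $X:=\cH\cap(\bH_0(\curl)\times H^1_0(\Gamma))$. The weighted orthogonal projection along $\nabla H_0^1$ preserves $\bH_0(\curl)$, so $X$ is dense in $\cH$. Applying this projection to \eqref{eq:reg} shows that the embedding is compact. Define $Sw\in H^1_0(\Gamma)$ by $-\dv(\mu^{-1}\nabla Sw)=\epsilon w$. On $X$ consider the forms
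\begin{align*}
a(x,x')&:=\ip{\mu^{-1}\curl\bv}{\curl\bv'}+\ip{\epsilon\nabla w}{\nabla w'},\\
b(x,x')&:=\omega\ip{\epsilon\bv}{\nabla w'}-\omega\ip{\epsilon\nabla w}{\bv'}-\omega^2\ip{\epsilon\bv}{\bv'}-\omega^2\ip{\epsilon\nabla w}{\nabla Sw'}-\omega^3\ip{\epsilon\bv}{\nabla Sw'}.
\end{align*}
Put $\|x\|_\Lambda^2:=a(x,x)+\Lambda\|x\|^2$. No term of $b$ is of first order in both arguments, so there is $M_0\ge1$ with
\begin{equation}\label{eq:half}
|b(x,x')|\le M_0\Lambda^{-1/2}\|x\|_\Lambda\|x'\|_\Lambda,\qquad\Lambda\ge1.
\end{equation}
Let $A$ and $T$ be the operators of $a$ and $a+b$ in $\cH$. Both have compact resolvent. Let $X_s$, $|s|\le1$, be the Hilbert scale with norm $\|(A+1)^{s/2}x\|$, so that $X_0=\cH$ and $X_1=X$. Transposes $T^t$ refer to the bilinear pairing $\ip x{\bar y}_\cH$. Define
\[
\cI_E(\bv,w):=\bv+\omega^{-1}\nabla w,\qquad R\,\cI_H(\bv,w):=\mu^{-1}(\bv+\omega\nabla Sw).
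\]

\begin{lemma}\label{lem:equiv}
For $s\in[-1,0]$ these maps extend to isomorphisms $\cI_E\colon X_{s+1}\to\bH_0^s(\curl)$ and $\cI_H\colon X_s\to\bH^s(\curl)$. The operator $T$ is invertible, $K_E\cI_E=\cI_ET^{-1}$ on $X$, and $K_H\cI_H=\cI_H(T^t)^{-1}$ on $\cH$.
\end{lemma}
\begin{proof}
For $s=0$, the claim on $\cI_E$ is the Helmholtz decomposition. The inverse of $\cI_H$ is given by $w=(\omega\epsilon)^{-1}\curl\bH$ and $\bv=\mu R\bH-\omega\nabla Sw$.

For $s=-1$ we define $\cI_E$ using extensions by zero. It is onto by \eqref{eq:reg} and the Helmholtz decomposition of $\mathbf z$. If $\cI_E(\bv,w)=0$, then $w\in H^1_0$, and $\bv=0$, $w=0$ by orthogonality. Next,
\begin{equation}\label{eq:pair}
\int_\Gamma\cI_Ex\cdot R\,\cI_Hy=\ip x{\bar y}_\cH,\qquad x\in X,\ y\in\cH .
\end{equation}
Hence $R\,\cI_H$ extends to an isomorphism from $X_{-1}$ onto $\bH_0(\curl)'=(L^2)^2+\Curl L^2$. By \eqref{eq:reg} this space is $R\,\bH^{-1}(\curl)$. Interpolation gives the other values of $s$.

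Let $y=(\bv_0,w_0)\in X$, $\bF=\cI_Ey$, $\bH=M_H^{-1}R\bF$ and $\bE=K_E\bF=\cI_E(\bv,w)$. Then $p:=\epsilon^{-1}\curl\bH\in H_0^1$ and $\Curl p-\omega^2\mu\bH=R\bF$. Therefore
\[
M_E\bE=\omega^2R\bH=\mu^{-1}(\bF+\nabla p).
\]
For $(\bv',w')\in X$ we test this equation with $\bv'$, $\nabla w'$ and $\nabla Sw'$, and obtain
\begin{gather*}
\ip{\mu^{-1}\curl\bv}{\curl\bv'}-\omega^2\ip{\epsilon\bE}{\bv'}=\ip{\mu^{-1}\bv_0}{\bv'},\\
\ip{\epsilon\bE}{\nabla w'}=-\ip{\epsilon p}{w'},\qquad -\omega^2\ip{\epsilon\bE}{\nabla Sw'}=\ip{\epsilon(\omega^{-1}w_0+p)}{w'}.
\end{gather*}
Adding $\omega$ times the last two equations to the first gives $T(\bv,w)=y$. Thus $T$ has dense range, and it is invertible because it is Fredholm of index zero. Finally, $M_E$ and $M_H$ are complex symmetric, so $\int K_E\bE\cdot R\bH=\int\bE\cdot RK_H\bH$ for all $\bE,\bH$. With \eqref{eq:pair} this gives the last identity.
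\end{proof}

The operator $A$ is described by the scalar problems
\begin{equation}\label{eq:scalar}
-\dv(\sigma\nabla\phi)=\lambda\sigma\phi,\qquad\ip{\sigma\phi}\phi=1 .
\end{equation}
It has an orthonormal eigenbasis $(\lambda_j,\psi_j)$ consisting of
\begin{itemize}
\item the pairs $(0,\phi)$, with $\phi$ a Dirichlet eigenfunction for $\sigma=\epsilon$;
\item the pairs $(\lambda^{-1/2}\mu\Curl\phi,0)$, with $\phi$ a nonconstant Neumann eigenfunction for $\sigma=\mu$;
\item finitely many pairs $(\bv,0)$ with eigenvalue zero, which are absent on the disc.
\end{itemize}
Indeed, the eigenvalue equation for $\bv$ remains true for test functions in $\nabla H_0^1$, and hence in $\bH_0(\curl)$. It follows that $\phi=\lambda^{-1/2}\mu^{-1}\curl\bv$ is a Neumann eigenfunction. The converse is a direct computation.

\subsection{Separation of angular orders}

In case (R) the forms $a$ and $b$ are invariant under rotations. Hence $\cH=\bigoplus_{m\in\mathbb Z}\cH_m$, $A=\bigoplus A_m$ and $T=\bigoplus T_m$, where $\cH_m$ corresponds to $\phi=u(r)e^{im\theta}$. A reflection exchanges $m$ and $-m$, so we take $m\ge0$ in all estimates. With $\lambda=\nu^2$, equation \eqref{eq:scalar} reads
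\begin{equation}\label{eq:ode}
(r\sigma u')'=(m^2/r-\nu^2r)\sigma u .
\end{equation}
We call $\nu>0$ a \emph{Dirichlet} or \emph{Neumann value} of $\sigma$ if $\nu^2$ is a corresponding eigenvalue of order $m$. These values satisfy $\nu\ge\max\{m,c\}$. Dropping the term $m^2/r$ in the min-max principle and comparing with the radial Neumann Laplacian shows that the $j$-th eigenvalue is at least $c(j-1)^2$. Thus, uniformly in $m$,
\begin{equation}\label{eq:count}
A_m\text{ has at most }C\Lambda^{1/2}\text{ eigenvalues in }[0,\Lambda],\qquad\Lambda\ge1.
\end{equation}

\section{Properties of Bessel functions}\label{sec:bessel}

\subsection{Asymptotic approximations}

Let $\Hk:=J_m+iY_m$, so that $\Im(\overline\Hk\Hk')=2/(\pi x)$. Put $t(x,m):=(2/x)^{1/3}(m-x)$. The expansions of Hankel and Olver \cite[\S\S10.17, 10.19, 10.20]{DLMF} give, along any sequence of pairs $(x,m)$ with $x\to\infty$,
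\begin{align}
(x/2)^{1/3}\Hk&\to(\Ai-i\Bi)(t),& (x/2)^{2/3}\Hk'&\to-(\Ai'-i\Bi')(t)&&\text{if }t(x,m)\to t\in\R,\label{eq:airy}\\
|\Hk|^2&\sim\frac2{\pi\sqrt{x^2-m^2}},&\Hk'&\sim i\frac{\sqrt{x^2-m^2}}x\,\Hk&&\text{if }t(x,m)\to-\infty.\label{eq:osc}
\end{align}
Arguing by subsequences, we deduce that
\begin{equation}\label{eq:bounds}
|\Hk|^2\le C\min\{x^{-2/3},|x^2-m^2|^{-1/2}\},\qquad x|\Hk\Hk'|\le C,
\end{equation}
whenever $x\ge1$ and $t(x,m)$ is bounded above. On $(0,m]$ we have $J_m,J_m',-Y_m,Y_m'>0$. By the Wronskian and Bessel's equation, $J_m/|Y_m|$ and $J_m'/Y_m'$ increase there. So \eqref{eq:airy} implies
\begin{equation}\label{eq:evan}
J_m/Y_m\to0,\qquad J_m'/Y_m'\to0\qquad\text{if }t(x,m)\to+\infty .
\end{equation}

\subsection{Phase shifts}

Assume (S). Let $\sigma\in\{\epsilon,\mu\}$ and $k_j:=\sigma_j/\sigma_{j+1}$. The regular solution $u=u^\sigma$ of \eqref{eq:ode} equals $\Re(c_j\Hk(\nu r))$ in the $j$-th layer, where $c_j=c_j^\sigma\in\mathbb C$ and $c_1=1$. Continuity of $u$ and $\sigma u'$ gives
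\begin{equation}\label{eq:transfer}
c_{j+1}=c_j+(1-k_j)\frac{\pi x}2\Re\big(c_j\Hk'(x)\big)\,i\,\overline{\Hk(x)},\qquad x=\nu r_j .
\end{equation}
The inverse map has the same form with $1/k_j$. By \eqref{eq:ode}, $u$ is positive and increasing on $(0,m/\nu]$. For $k>0$ define
\[
\gamma_k(t):=1+\pi(1-k)\Ai'(t)\big(\Bi(t)-i\Ai(t)\big),\qquad\eta_k(\theta):=e^{-i\theta}(\cos\theta+ik\sin\theta).
\]
If $\gamma_k(t)$ is real, it equals $1$ or $k$. Also $\eta_k(\theta)=\frac{1+k}2+\frac{1-k}2e^{-2i\theta}$. So both functions have continuous principal arguments, and $\arg\eta_k$ ranges over the interval with endpoints $\pm\arcsin\frac{|1-k|}{1+k}$. The asymptotics of the Airy functions give
\begin{equation}\label{eq:match}
\gamma_k(t)-\eta_k\big(\tfrac23|t|^{3/2}-\tfrac\pi4\big)\to0\qquad(t\to-\infty).
\end{equation}

\begin{definition}\label{def:theta}
For $1\le l<N$, $t\in\R$ and $\theta_{l+1},\dots,\theta_{N-1}\in\R$ put
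\[
\delta^\sigma_{l+1}:=\arg\gamma_{k_l}(t),\qquad\delta^\sigma_{j+1}:=\delta_j^\sigma+\arg\eta_{k_j}(\theta_j+\delta^\sigma_j)\quad(l<j<N).
\]
Let $\Theta$ be the supremum of $|\delta_N^\epsilon-\delta_N^\mu|$ over all $l$, $t$ and $(\theta_j)$.
\end{definition}

The number $\Theta$ depends only on the ratios $\epsilon_j/\epsilon_{j+1}$ and $\mu_j/\mu_{j+1}$. If $\mu$ is constant, then
\begin{equation}\label{eq:theta}
\Theta=\max_{1\le l<N}\Big(\sup_{t\in\R}|\arg\gamma_{\epsilon_l/\epsilon_{l+1}}(t)|+\sum_{l<j<N}\arcsin\frac{|\epsilon_j-\epsilon_{j+1}|}{\epsilon_j+\epsilon_{j+1}}\Big).
\end{equation}

Consider a sequence $(m,\nu,\br)$ with $m\le\nu\to\infty$ and $\br$ in a compact subset of $\cR$. After passing to a subsequence, $t(\nu r_j,m)\to t_j\in[-\infty,\infty]$ and $\arg\Hk(\nu r_j)\to\theta_j$ modulo $2\pi$ for all $j$. The list $t_1,t_2,\dots$ consists of values $+\infty$, then at most one finite value, then values $-\infty$.

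\begin{lemma}\label{lem:phase}
Along such a subsequence $\arg c_j^\sigma\to\delta_j$ modulo $2\pi$, where $\delta_1=0$ and
\[
\delta_{j+1}=\begin{cases}0,&t_j=+\infty,\\ \arg\gamma_{k_j}(t_j),&t_j\in\R,\\ \delta_j+\arg\eta_{k_j}(\theta_j+\delta_j),&t_j=-\infty.\end{cases}
\]
In particular, the limits of $\arg c_N^\epsilon$ and $\arg c_N^\mu$ differ by at most $\Theta$ modulo $2\pi$.
\end{lemma}
\begin{proof}
Let $t_j=+\infty$, and write $u=pJ_m+qY_m$ in layer $j+1$, as a function of $x=\nu r$. At the interface $u,u_x>0$, and $(p,q)$ is a positive multiple of $(uY_m'-u_xY_m,\ u_xJ_m-uJ_m')$. Thus $p>0$ and $|q|/p\le\max\{J_m/|Y_m|,J_m'/Y_m'\}$, which tends to zero by \eqref{eq:evan}. In the other two cases insert \eqref{eq:airy} or \eqref{eq:osc} into \eqref{eq:transfer}. The last claim follows from Definition~\ref{def:theta}, using \eqref{eq:match} if no $t_j$ with $j<N$ is finite.
\end{proof}

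\section{The selfadjoint problem}\label{sec:sa}

\subsection{Sums over eigenfunctions}

Assume (BV), and extend $\epsilon,\mu$ by $1$ outside $\Gamma$. Then $\epsilon,\mu,\kappa$ have finite total variation in $\R^2$. Let $\mathcal B_h$ be the family of discs of radius $h$ centered in $h\mathbb Z^2$, and let $f_B$ be the mean of $f$ over $B$. Recall the Sobolev--Poincar\'e inequality $\|f-f_B\|_{L^2(B)}\le C|Df|(B)$. It shows that the weight $\varrho_h:=\sum_{B\in\mathcal B_h}1_B|\kappa-\kappa_B|$ satisfies
\begin{equation}\label{eq:weight}
\|\varrho_h\|_{L^\infty}\le C,\qquad\|\varrho_h\|_{L^1}\le Ch,\qquad\|\varrho_h\|_{L^2(B)}\le C|D\kappa|(3B),
\end{equation}
where $B$ is any disc of radius at least $h$.

Let $(\lambda_j,\phi_j)$ be the Dirichlet or Neumann eigenpairs of \eqref{eq:scalar}. By Nash's inequality the heat semigroup maps $L^2$ to $L^\infty$ with norm at most $Ct^{-1/2}$ for $t\le1$ \cite[\S2.4]{Davies}. Thus $\|f\|_{L^\infty}\le C\Lambda^{1/2}\|f\|_{L^2}$ on the span of the $\phi_j$ with $\lambda_j\le\Lambda$. Equivalently,
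\begin{equation}\label{eq:weyl}
\sum_{\lambda_j\le\Lambda}|\phi_j|^2\le C\Lambda\quad\text{a.e. in }\Gamma,\qquad\Lambda\ge1.
\end{equation}
If $B$ has radius $\rho$ and $\lambda_j\le\rho^{-2}$, testing with a cut-off multiple of $\phi_j$ gives Caccioppoli's inequality
\begin{equation}\label{eq:cacc}
\|\nabla\phi_j\|_{L^2(B\cap\Gamma)}\le C\rho^{-1}\|\phi_j\|_{L^2(\frac32B\cap\Gamma)}.
\end{equation}

\begin{lemma}\label{lem:grad}
For $0<h\le\rho\le1$ we have $\sum_{\lambda_j\le\rho^{-2}}\int_\Gamma\varrho_h|\nabla\phi_j|^2\le C\rho^{-3}$.
\end{lemma}
\begin{proof}
There are $O(\rho^{-1})$ discs $B\in\mathcal B_\rho$ that meet $\Gamma$ and have $3B\not\subset\Gamma$. By \eqref{eq:weyl} and \eqref{eq:cacc} each contributes $O(\rho^{-2})$. For $3B\subset\Gamma$ and $\phi=\phi_j$ we claim that
\begin{equation}\label{eq:local}
\int_B\varrho_h|\nabla\phi|^2\le C\rho^{-3}\big(\|\varrho_h\|_{L^2(B)}+\|\sigma-\sigma_{2B}\|_{L^2(2B)}\big)\|\phi\|^2_{L^2(3B)}.
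\end{equation}
By scaling we may assume $\rho=1$. Let $\chi\in C_c^\infty(2B)$ equal $1$ on $B$. Then
\[
f:=-\dv(\sigma\nabla(\chi\phi))=\lambda_j\sigma\chi\phi-\sigma\nabla\chi\cdot\nabla\phi-\dv(\sigma\phi\nabla\chi).
\]
By \eqref{eq:cacc} and $H^1\subset L^4$, the norm of $f$ in $W^{-1,4}(2B)$ is at most $C\|\phi\|_{L^2(3B)}$. The solution of $-\sigma_{2B}\Delta\phi^0=f$ with zero values on $\partial(2B)$ therefore has $\|\nabla\phi^0\|_{L^4}\le C\|\phi\|_{L^2(3B)}$. The difference $\phi^1:=\chi\phi-\phi^0\in H^1_0(2B)$ solves
\[
-\dv(\sigma\nabla\phi^1)=\dv((\sigma-\sigma_{2B})\nabla\phi^0).
\]
Since $\sigma$ is bounded, $\|\nabla\phi^1\|^2_{L^2}\le C\|\sigma-\sigma_{2B}\|_{L^2}\|\nabla\phi^0\|_{L^4}^2$. Moreover,
\[
\int_B\varrho_h|\nabla\phi|^2\le2\|\varrho_h\|_{L^2(B)}\|\nabla\phi^0\|^2_{L^4}+C\|\nabla\phi^1\|^2_{L^2}.
\]
This proves \eqref{eq:local}. By \eqref{eq:weyl} and \eqref{eq:weight}, the sum of \eqref{eq:local} over $j$ is at most $C\rho^{-3}(|D\kappa|+|D\sigma|)(3B)$. It remains to sum over $B$.
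\end{proof}

\begin{proposition}\label{prop:avg}
Assume (BV). There are $M\ge1$ and nonnegative quadratic forms $g_\Lambda$ on $X$, $\Lambda\ge1$, such that
\begin{equation}\label{eq:avg}
|b(x,x')|^2\le g_\Lambda(x)g_\Lambda(x'),\qquad g_\Lambda(x)\le M\Lambda^{-1/2}\|x\|_\Lambda^2,\qquad\sum_{\lambda_j\le\Lambda}g_\Lambda(\psi_j)\le M\Lambda .
\end{equation}
In case (R) the same holds in each $\cH_m$, with $M$ independent of $m$.
\end{proposition}
\begin{proof}
In case (R) take $g_\Lambda=M_0\Lambda^{-1/2}\|\cdot\|_\Lambda^2$ and use \eqref{eq:half} and \eqref{eq:count}.

In case (BV) let $h=\Lambda^{-1/2}$. Let $(\chi_B)$ be a partition of unity subordinate to $\mathcal B_h$ with $|\nabla\chi_B|\le C/h$. For $w\in H_0^1$ and $\bF\in\bH(\dv)$,
\[
\ip{\kappa\nabla w}\bF=\sum_B\ip{(\kappa-\kappa_B)\nabla(\chi_Bw)}\bF-\sum_B\kappa_B\ip{\chi_Bw}{\dv\bF}.
\]
Hence $|\ip{\kappa\nabla w}\bF|\le C\int\varrho_h(|\nabla w|+h^{-1}|w|)|\bF|+C\|w\|_{L^2}\|\dv\bF\|_{L^2}$. This treats the first, second and fourth terms of $b$, with $\bF=\mu^{-1}\bv$, $\mu^{-1}\bv'$ and $\mu^{-1}\nabla Sw'$. The other two terms are bounded on $\cH$. By Cauchy--Schwarz the first condition holds for
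\[
g_\Lambda(x):=C\Big(\|x\|^2+h^{-1}\|\nabla Sw\|^2_{L^2}+\int_\Gamma\varrho_h\big(h^{-1}|w|^2+h|\nabla w|^2+h^{-1}|\bv|^2\big)\Big),
\]
and the second condition is clear.

We sum the five terms over $\psi_j=(\bv_j,w_j)$ with $\lambda_j\le\Lambda$. The first and third sums are $O(\Lambda)$ by \eqref{eq:weyl} and \eqref{eq:weight}. The fourth is $O(\Lambda)$ by Lemma~\ref{lem:grad}. For the second, the identity
\[
\ip{\mu^{-1}\nabla Sw_j}{\nabla Sw_j}=\lambda_j^{-1}\ip{\epsilon\nabla w_j}{\nabla Sw_j}
\]
gives $\|\nabla Sw_j\|_{L^2}^2\le C/\lambda_j$, so the sum is $O(h^{-1}(1+\log\Lambda))$. For the fifth, use $|\bv_j|\le C\lambda_j^{-1/2}|\nabla\phi_j|$. If $\rho=2^nh\le1$, Lemma~\ref{lem:grad} shows that the eigenvalues in $(\rho^{-2}/4,\rho^{-2}]$ contribute at most $Ch^{-1}\rho^{-1}$. These bounds add up to $O(h^{-2})$. The remaining eigenvalues lie below $1$ and contribute $O(h^{-1})$.
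\end{proof}

\subsection{Eigenvalue gaps}

In the rest of this section we assume (S).

\begin{lemma}\label{lem:res}
Let $\sigma,\sigma'\in\{\epsilon,\mu\}$. Consider a sequence of orders $m$ and of radii in a compact subset of $\cR$. Let $\tilde\nu$ be a Dirichlet value of $\sigma$ and $\nu$ a Neumann value of $\sigma'$, with $\nu\to\infty$ and $\tilde\nu-\nu\to0$. Then $\cos(\arg c_N^\sigma-\arg c_N^{\sigma'})\to0$, where both coefficients are evaluated at $\nu$.
\end{lemma}
\begin{proof}
Pass to a subsequence as in Lemma~\ref{lem:phase}. The limits $t_j$ are the same for $\nu$ and $\tilde\nu$. If $t_j=-\infty$, so are the limits $\theta_j$, because $\Hk'/\Hk$ is bounded by \eqref{eq:osc}. Thus $\arg c_N^\sigma$ has the same limit at $\nu$ and $\tilde\nu$. The boundary conditions read
\[
\Re\big(c_N^\sigma(\tilde\nu)\Hk(\tilde\nu)\big)=0,\qquad\Re\big(c_N^{\sigma'}(\nu)\Hk'(\nu)\big)=0 .
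\]
If $t_N$ were finite, both $\arg c_N$ would tend to zero. Then \eqref{eq:airy} would give $\Ai(t_N)=\Ai'(t_N)=0$, which is impossible. So $t_N=-\infty$, and $\arg\Hk'-\arg\Hk\to\pi/2$ by \eqref{eq:osc}. The claim follows.
\end{proof}

\begin{proposition}\label{prop:gap}
There are $d\in(0,1)$ and $\nu_0$, independent of $m$, with the following properties. Above $\nu_0$, distinct Dirichlet values of $\epsilon$ differ by at least $4d$, and so do distinct Neumann values of $\mu$. If $\Theta<\pi/2$, then above $\nu_0$ the two families also have distance at least $4d$ from each other.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:res} with $\sigma=\sigma'$, large Dirichlet and Neumann values of the same coefficient are uniformly separated. They interlace by Sturm's theory, which proves the first claim. The second follows from Lemma~\ref{lem:phase} and Lemma~\ref{lem:res} with $(\sigma,\sigma')=(\epsilon,\mu)$.
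\end{proof}

\subsection{Traces of eigenfunctions}

For $u=u^\sigma$ write $\|u\|^2:=\int_0^1\sigma u^2r\,dr$.

\begin{lemma}\label{lem:trace}
At every Dirichlet or Neumann value $\nu$ we have $u(r_j)^2\le C\nu^{1/3}\|u\|^2$ for $j<N$. Suppose in addition that $\nu$ is large and that, for some $l<N$, $t(\nu r_l,m)$ lies in a fixed compact set free of zeros of $\Ai$. Then $u(r_l)^2\ge c\nu^{1/3}\|u\|^2$, and $u(r_j)^2\le C\|u\|^2$ for the other $j<N$.
\end{lemma}
\begin{proof}
For bounded $\nu$ use the trace inequality in $H^1$. Let $\nu$ be large and $r_*:=m/\nu$. Since $u$ is positive and increasing on $(0,r_*]$, we have $u(r_j)^2\le C\|u\|^2$ if $r_*-r_j\ge c$. We may therefore assume $r_*\le(1+r_{N-1})/2$. By \eqref{eq:osc}, on a fixed interval next to $r=1$ the function $u$ has amplitude $\asymp|c_N|\nu^{-1/2}$, and its phase has derivative $\asymp\nu$. Thus
\begin{equation}\label{eq:lower}
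\|u\|^2\ge c|c_N|^2/\nu .
\end{equation}
By \eqref{eq:bounds}, the maps \eqref{eq:transfer} and their inverses are bounded at all interfaces where $t(\nu r_j,m)$ is bounded above. Hence, for $r\ge\max\{r_*,r_1/2\}$,
\begin{equation}\label{eq:point}
|u(r)|\le C|c_N||\Hk(\nu r)|\le C|c_N|\nu^{-1/3},\qquad|u(r)u'(r)|\le C|c_N|^2 .
\end{equation}
For $r_j<r_*$ we use $0<u(r_j)\le u(r_*)$. With \eqref{eq:lower} this proves the first claim.

Under the additional assumption, $r_*-r_l\to0$ as $\nu\to\infty$. The bound for $j<l$ was shown above. For $j>l$ it follows from \eqref{eq:lower}, \eqref{eq:point} and $|\Hk(\nu r_j)|^2\le C/\nu$. Next, $|c_l|\asymp|c_N|$ and $\arg c_l\to0$ by Lemma~\ref{lem:phase}. So \eqref{eq:airy} gives $|u(r_l)|\ge c|c_N|\nu^{-1/3}$.

It remains to prove $\|u\|^2\le C|c_N|^2/\nu$. For the part $r>r_*$, integrate $|\Hk(\nu r)|^2\le C(\nu^2r^2-m^2)^{-1/2}$. For the part $r<r_*$, multiply \eqref{eq:ode} by $u$ and integrate:
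\[
\int_0^{r_*}(m^2/r^2-\nu^2)\sigma u^2r\,dr\le(r\sigma uu')(r_*)\le C|c_N|^2 .
\]
Since $m^2/r^2-\nu^2\ge c\nu^2(r_*-r)$, the interval $(0,r_*-\nu^{-2/3})$ contributes at most $C|c_N|^2\nu^{-4/3}$. So does the rest of $(0,r_*)$, by \eqref{eq:point} and monotonicity.
\end{proof}

\begin{lemma}\label{lem:matrix}
Let $(\nu_j^2,\psi_j)$ be the eigenpairs of $A_m$ described after \eqref{eq:scalar}. Then
\[
|b(\psi_i,\psi_j)|\le C(\nu_i\nu_j)^{1/6},\qquad|b(\psi_j,\psi_j)|\le C\nu_j^{1/6}.
\]
Let $\psi=(\bv,0)$ belong to the Neumann value $\nu$ and $\tilde\psi=(0,w)$ to the Dirichlet value $\tilde\nu$. Let $\omega$ be real and $\beta:=\omega\ip{\epsilon\bv}{\nabla w}$. Then $b(\psi,\tilde\psi)=\beta+O(1)$, $b(\tilde\psi,\psi)=-\bar\beta$, and
\begin{equation}\label{eq:beta}
|\beta|=\frac{|\omega|m}\nu\,\Big|\sum_{j<N}(\kappa_j-\kappa_{j+1})\frac{u^\mu(r_j)}{\|u^\mu\|}\frac{u^\epsilon(r_j)}{\|u^\epsilon\|}\Big|,
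\end{equation}
where $u^\mu$ is taken at $\nu$ and $u^\epsilon$ at $\tilde\nu$.
\end{lemma}
\begin{proof}
Integration by parts on the layers gives
\[
\ip{\kappa\nabla w}\bF=-\ip{\kappa w}{\dv\bF}+\sum_{j<N}(\kappa_j-\kappa_{j+1})\int_{r=r_j}w\overline{F_r}.
\]
For $\bF=\mu^{-1}\bv=\nu^{-1}\Curl\phi$ we have $\dv\bF=0$ and $F_r=im\phi/(\nu r)$. This gives \eqref{eq:beta}. As $m\le\nu$, Lemma~\ref{lem:trace} bounds the first two terms of $b$, which vanish on the diagonal.

For $q=Sw'$ of order $m$, the energy estimate gives $\|\nabla q\|_{L^2}+m^2\|q\|_{L^2}\le C\|w'\|_{L^2}$. Since $\partial_r(r\mu^{-1}\partial_rq)=m^2q/(\mu r)-r\epsilon w'$, the radial component of $\bF=\mu^{-1}\nabla q$ is bounded on each interface by $C\|w'\|_{L^2}$. So the fourth term of $b(\psi_i,\psi_j)$ is $O(\nu_i^{1/6})$. The third and fifth terms are $O(1)$.
\end{proof}

\section{The non-selfadjoint perturbation}\label{sec:nsa}

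\subsection{Perturbations that are subordinate on average}

We begin with a minimum modulus estimate of the type of the lemmas of Cartan and Hall.

\begin{lemma}\label{lem:minmod}
Let $f$ be holomorphic in the quadrant $\Re\zeta>0$, $\Im\zeta>0$. Assume $|f|\le1$ and $|f(e^{i\pi/4})|\ge e^{-L}$, where $L\ge1$. Then $|f(\xi+iy)|\ge c_L>0$ for all $y\in(0,1]$ and all $\xi\in[1,2]$ outside a set of measure at most $1/4$. The constant $c_L$ depends only on $L$.
\end{lemma}
\begin{proof}
Put $w=\zeta^2$. The canonical factorization in the upper half-plane \cite[Ch.~II]{Garnett} gives
\[
-\log|f|=p_0\Im w+\int\frac{\Im w}{|w-p|^2}\,d\varsigma(p)+\sum_n\frac12\log\Big(1+\frac{4q_n\Im w}{|w-w_n|^2}\Big),
\]
where $p_0\ge0$, $\varsigma\ge0$, and $w_n=p_n+iq_n=\zeta_n^2$ are the zeros. Evaluation at $w=i$ yields
\[
p_0+\int\frac{d\varsigma(p)}{1+p^2}+\sum_n\frac{2q_n}{|i-\bar w_n|^2}\le L .
\]
For $\zeta=\xi+iy$ as in the statement we have $|w|\le5$. So $p_0$ and the terms with $|p|>10$ or $|w_n|>10$ contribute at most $CL$. The measure $\varsigma_0:=\varsigma|_{[-10,10]}+\sum_{|w_n|\le10}q_n\delta_{p_n}$ has mass at most $CL$.

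Discard those $\xi$ with $|\xi-\Re\zeta_n|<\varepsilon q_n$ for some $|w_n|\le10$. They have measure at most $1/8$ if $\varepsilon=c/L$. For the other $\xi$ and these $n$ we have $|w-w_n|=|\zeta-\zeta_n||\zeta+\zeta_n|\ge\varepsilon q_n$. Hence $|w-p_n|\le(1+1/\varepsilon)|w-w_n|$, and
\[
-\log|f(\zeta)|\le CL+2(1+1/\varepsilon)^2\int\frac{\Im w}{|w-p|^2}\,d\varsigma_0(p).
\]
Since $|\Re w-\xi^2|\le\Im w$, the integral is at most a constant times the Hardy--Littlewood maximal function of $\varsigma_0$ at $\xi^2$. By the weak type inequality this is at most $CL$ outside a further set of measure $1/8$.
\end{proof}

\begin{theorem}\label{thm:abstract}
Let $A\ge0$ be any selfadjoint operator with compact resolvent in a Hilbert space $\cH$, with form $a$, form domain $X$ and orthonormal eigenbasis $(\lambda_j,\psi_j)$. Let $b$ be a sesquilinear form on $X$ that satisfies \eqref{eq:avg} for all $\Lambda\ge1$, and let $T$ be the operator of $a+b$. Then there are $\Lambda_0>0$ and $\xi_n\in4^n\Lambda_0[\frac14,\frac12]$, $n\ge1$, such that the Riesz projections of $T$ for the strips $\xi_{n-1}<\Re z<\xi_n$, $\xi_0:=-\infty$, form a resolution. Its bound and $\Lambda_0$ depend only on $M$.
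\end{theorem}
\begin{proof}
The first two conditions in \eqref{eq:avg} imply \eqref{eq:half} with $M_0=M$. So $T$ is m-sectorial with compact resolvent. In this proof constants depend only on $M$. Fix a sufficiently large $\Lambda$.

\emph{1.~step: factorization.} Let $Y:=(X,\|\cdot\|_\Lambda)$. There are a bounded map $G\colon X\to Y$ and a contraction $U$ on $Y$ with $g_\Lambda(x)=\|Gx\|_Y^2$ and $b(x,x')=\ip{UGx}{Gx'}_Y$. Regard $G^*$ as a map $Y\to X'$, and put
\[
Q(z):=G(A-z)^{-1}G^*=\sum_j\frac{\ip\cdot{G\psi_j}_Y\,G\psi_j}{\lambda_j-z}=Q_0(z)+Q_1(z),
\]
where $Q_0$ contains the terms with $\lambda_j\le\Lambda$. Each of $Q,Q_0,Q_1$ has norm at most
\begin{equation}\label{eq:Qnorm}
M\Lambda^{-1/2}\sup_j\frac{\lambda_j+\Lambda}{|\lambda_j-z|},
\end{equation}
with the supremum over the indices involved. If $z\notin\sigma(A)$ and $I+UQ(z)$ is invertible, then $z\notin\sigma(T)$ and
\begin{equation}\label{eq:resolvent}
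(T-z)^{-1}-(A-z)^{-1}=-(A-z)^{-1}G^*(I+UQ(z))^{-1}UG(A-z)^{-1}.
\end{equation}

\emph{2.~step: a bounded determinant.} Let $\Re z<3\Lambda/4$ and $\Im z>0$. Then $\|Q_1\|\le8M\Lambda^{-1/2}\le1/2$. Since $\Im Q_0\ge0$, we have $\|(I-iQ_0)^{-1}\|\le1$. Define
\[
W:=Q_0(I-iQ_0)^{-1},\qquad V:=iI+(I+UQ_1)^{-1}U .
\]
Both are holomorphic in $z$, $W$ has finite rank, $\|V\|\le3$, and
\begin{equation}\label{eq:factor}
I+UQ=(I+UQ_1)(I+VW)(I-iQ_0).
\end{equation}
For $y=(I-iQ_0)y'$ we have $\Im\ip{Wy}y=\Im\ip{Q_0y'}{y'}+\|Q_0y'\|^2\ge\|Wy\|^2$. So the Hilbert--Schmidt norm obeys $\|W\|_2^2\le\Im\tr W$.

We use Carleman's inequalities for $\det_2(I+K):=\det(I+K)e^{-\tr K}$ \cite[\S XI.6]{DS}:
\[
|{\det}_2(I+K)|\le e^{\|K\|_2^2/2},\qquad\|{\det}_2(I+K)\,(I+K)^{-1}\|\le e^{(1+\|K\|_2^2)/2}.
\]
With \eqref{eq:factor} they show that the holomorphic function $f:=\det_2(I+VW)\exp(\frac92i\tr W)$ satisfies
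\begin{equation}\label{eq:f}
|f|\le1,\qquad\|(I+UQ)^{-1}\|\le2\sqrt e/|f|\quad\text{where }f\ne0.
\end{equation}
At $z_0:=\frac\Lambda4(3+e^{3\pi i/4})$ we have $\Im z_0\ge\Lambda/6$. By the third condition in \eqref{eq:avg}, the trace norms of $Q_0(z_0)$ and $W(z_0)$ are at most $6M$. By \eqref{eq:Qnorm}, $\|VW(z_0)\|\le1/2$. Hence $\log|\det_2(I+VW)|\ge-\|VW\|_2^2\ge-54M$ at $z_0$, and $|f(z_0)|\ge e^{-81M}$.

\emph{3.~step: a good line.} Apply Lemma~\ref{lem:minmod} to $\zeta\mapsto\overline{f(\frac\Lambda4(3-\bar\zeta))}$. Do the same for $\Im z<0$, with $i$ replaced by $-i$. Also apply the weak type maximal inequality to the measure $\sum_{\lambda_j\le\Lambda}g_\Lambda(\psi_j)\delta_{\lambda_j}$. Each of the three arguments excludes at most a quarter of the interval $[\Lambda/4,\Lambda/2]$. So it contains a point $\xi\notin\sigma(A)$ with
\begin{equation}\label{eq:good}
\sup_{y\in\R}\|(I+UQ(\xi+iy))^{-1}\|\le C,\qquad\sum_{\lambda_j\le\Lambda,\ |\lambda_j-\xi|\le\rho}g_\Lambda(\psi_j)\le C\rho\quad\text{for all }\rho>0.
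\end{equation}
Here we used \eqref{eq:f} for $0<|y|\le\Lambda/4$, continuity for $y=0$, and \eqref{eq:Qnorm} for $|y|>\Lambda/4$.

Let $\Pi_\Lambda$ be the spectral projection of $A$ for $[\Lambda/8,\Lambda]$. We claim that
\begin{equation}\label{eq:smooth}
\int_\R\|G(A-\xi-iy)^{-1}x\|_Y^2\,dy\le C\big(\|\Pi_\Lambda x\|^2+\Lambda^{-1/2}\|x\|^2\big).
\end{equation}
If $\Pi_\Lambda x=0$ and $x=\sum x_j\psi_j$, the integral is at most
\[
\pi M\Lambda^{-1/2}\sum_j\frac{\lambda_j+\Lambda}{|\lambda_j-\xi|}|x_j|^2\le9\pi M\Lambda^{-1/2}\|x\|^2 .
\]
If $x=\Pi_\Lambda x$, write $x=\sum_{p\in\mathbb Z}x^{(p)}$, where $x^{(p)}$ collects the terms with $2^p\le|\lambda_j-\xi|<2^{p+1}$. By \eqref{eq:good} and Cauchy--Schwarz,
\[
\|G(A-\xi-iy)^{-1}x^{(p)}\|_Y\le\frac{C2^{p/2}}{2^p+|y|}\|x^{(p)}\|.
\]
The integral is therefore at most $C\sum_{p,q}(1+|p-q|)2^{-|p-q|/2}\|x^{(p)}\|\|x^{(q)}\|\le C\|x\|^2$. This proves \eqref{eq:smooth}.

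\emph{4.~step: summation.} Let $\xi_n$ be the point found for $\Lambda_n:=4^n\Lambda_0$. Let $P_n$ and $P_n^0$ be the Riesz projections of $T$ and $A$ for $\Re z<\xi_n$. On the left half of a circle about $\xi_n$ of large radius $\rho$, formula \eqref{eq:resolvent} with $\Lambda=\rho$ shows that the resolvents differ by $O(\rho^{-3/2})$. So $P_n-P_n^0$ is $-\frac1{2\pi i}$ times the integral of \eqref{eq:resolvent} along $\Re z=\xi_n$. By \eqref{eq:good} and \eqref{eq:smooth},
\[
|\ip{(P_n-P_n^0)x}{x'}|\le Ce_n(x)e_n(x'),\qquad e_n(x):=\|\Pi_{\Lambda_n}x\|+2^{-n/2}\|x\|.
\]
The intervals $[\Lambda_n/8,\Lambda_n]$ have bounded overlap, so $\sum e_n(x)^2\le C\|x\|^2$. Thus $P_n\to I$ strongly, and all finite sums $\sum\pm(P_n-P_n^0)$ are uniformly bounded. The projections $P_n^0-P_{n-1}^0$ are mutually orthogonal. Therefore the $P_n-P_{n-1}$, with $P_0:=0$, form a resolution.
\end{proof}

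We return to the waveguide and pass from $\cH$ to the spaces of interest.

\begin{lemma}\label{lem:scale}
Let $(\Delta_n)$ be a resolution in $\cH$ that commutes with $T^{-1}$, and let $s\in[-1,0]$. Then the spaces $\cI_E\ran\Delta_n$ form a Riesz basis of subspaces of $\bH_0^s(\curl)$, and the spaces $\cI_H\ran\Delta_n^t$ form one of $\bH^s(\curl)$. They are spanned by electric and magnetic root vectors, respectively.
\end{lemma}
\begin{proof}
Let $\tau_0:=16M_0^2$ and $\tau\ge\tau_0$. By \eqref{eq:half} and the Lax--Milgram lemma,
\[
\|(T+\tau)^{-1}x-(A+\tau)^{-1}x\|_\tau\le2M_0\tau^{-1/2}\|(A+\tau)^{-1}x\|_\tau\le2M_0\tau^{-1}\|x\|.
\]
So $Z:=\frac1\pi\int_{\tau_0}^\infty(\tau-\tau_0)^{-1/2}(T+\tau)^{-1}d\tau$ satisfies
\[
\|Zx-(A+\tau_0)^{-1/2}x\|_{\tau_0}\le2M_0\tau_0^{-1/2}\|x\|=\tfrac12\|x\|.
\]
Since $(A+\tau_0)^{-1/2}$ is unitary from $\cH$ onto $(X,\|\cdot\|_{\tau_0})$, $Z\colon\cH\to X$ is an isomorphism. It commutes with every $\Delta_n$. Thus $(\Delta_n)$ is a resolution in $X$, and by interpolation in $X_s$ for $0\le s\le1$. By duality $(\Delta_n^t)$ is a resolution in $X_{-s}$. The ranges are finite dimensional invariant subspaces of $T^{-1}$ and $(T^t)^{-1}$, and so are spanned by root vectors. Now apply Lemma~\ref{lem:equiv}.
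\end{proof}

\subsection{Clusters for step index fibers}

Assume (S), and let $\nu_j^2$ be the eigenvalues of $A_m$. A \emph{cluster} is a connected component of $\bigcup_j\{|\zeta-\nu_j|<d\}$ that lies in $|\zeta|>\nu_0$. By Proposition~\ref{prop:gap} it contains at most two of the $\nu_j$, counted with multiplicity, and only one if $\Theta<\pi/2$. Let $P$ and $P^0$ be the Riesz projections of $T_m$ and $A_m$ for its image under $z=\zeta^2$. Let $B\colon X\to X_{-1}$ be the operator of $b$.

\begin{lemma}\label{lem:cluster}
If $\nu_0$ is large enough, then every eigenvalue of $T_m$ of modulus greater than $(\nu_0+4)^2$ lies in the image of a cluster. For a cluster containing $\nu=\nu_j$ we have $\|P-P^0\|\le C\nu^{-2/3}\le1/2$. Under the isomorphism $P\colon\ran P^0\to\ran P$, the operator $T_m-\nu^2$ corresponds to
\begin{equation}\label{eq:reduced}
\big(I+O(\nu^{-2/3})\big)\big(P^0(A-\nu^2+B)P^0+O(\nu^{-1/3}\log\nu)\big).
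\end{equation}
\end{lemma}
\begin{proof}
Let $z=\zeta^2$ with $\Re\zeta\ge0$, $|\zeta|\ge\nu_0$ and $|\zeta-\nu_j|\ge d$ for all $j$. By Proposition~\ref{prop:gap} and \eqref{eq:count}, each unit interval contains boundedly many $\nu_j$. Also $|\nu_j^2-z|\ge c(1+|\nu_j-|\zeta||)(\nu_j+|\zeta|)$. Hence
\[
\Sigma_1:=\sum_j\frac{\nu_j^{1/3}}{|\nu_j^2-z|}\le C|\zeta|^{-2/3}\log|\zeta|,\qquad\Sigma_2:=\sum_j\frac{\nu_j^{1/3}}{|\nu_j^2-z|^2}\le C|\zeta|^{-5/3}.
\]
By Lemma~\ref{lem:matrix}, $|A_m-z|^{-1/2}B|A_m-z|^{-1/2}$ has Hilbert--Schmidt norm at most $C\Sigma_1\le1/2$. Thus $z\notin\sigma(T_m)$ and
\[
(T_m-z)^{-1}=\sum_{n\ge0}(A_m-z)^{-1}\big[-B(A_m-z)^{-1}\big]^n .
\]
For $n\ge1$ the $n$-th term has norm at most $C^n\Sigma_2\Sigma_1^{n-1}$. The boundary of the image of the cluster has length $O(\nu)$, and integration over it gives the bound for $P-P^0$.

Now multiply the series by $z-\nu^2=O(\nu)$, integrate, and compress to $\ran P^0$. The terms $n=0,1$ give $P^0(A-\nu^2+B)P^0$, and the others give $O(\nu^{-1/3}\log\nu)$. This computes $P^0(T_m-\nu^2)PP^0$. Multiplying by the inverse of $P^0PP^0$ on $\ran P^0$ gives \eqref{eq:reduced}.
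\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:general}
Assume (BV) or (R), and let $\omega\in\mathbb C\setminus\{0\}$ not be a cut-off frequency. Then, for every $s\in[-1,0]$:
\begin{enumerate}[I.]
\item The electric root vectors form a Riesz basis with parentheses in $\bH_0^s(\curl)$.
\item The magnetic root vectors form a Riesz basis with parentheses in $\bH^s(\curl)$.
\end{enumerate}
In case (BV) the $n$-th parenthesis collects the root spaces with $\xi_{n-1}<\Re\alpha^2<\xi_n$, where $\xi_0=-\infty$ and $\xi_n\asymp4^n$. These numbers are the same for both fields and all $s$. In case (R) this grouping is made within each angular order.
\end{theorem}
\begin{proof}
In case (BV), combine Proposition~\ref{prop:avg}, Theorem~\ref{thm:abstract} and Lemma~\ref{lem:scale}. In case (R), Theorem~\ref{thm:abstract} gives a resolution in each $\cH_m$, with a bound independent of $m$. As the $\cH_m$ are orthogonal, these together form a resolution in $\cH$, and Lemma~\ref{lem:scale} applies.
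\end{proof}

For fixed $\omega$ and $(\epsilon_j,\mu_j)$, let $\cR_\omega\subset\cR$ be the set of radii for which $\omega$ is not a cut-off frequency.

\begin{theorem}\label{thm:fiber}
Assume (S) with $\br\in\cR_\omega$, and let $\Theta$ be as in Definition~\ref{def:theta}. The following hold for the electric root vectors in $\bH_0^s(\curl)$ and the magnetic root vectors in $\bH^s(\curl)$, for all $s\in[-1,0]$.
\begin{enumerate}[I.]
\item For any contrast, they form a Riesz basis with parentheses of size at most two.
\item If $\Theta<\pi/2$, there is a Riesz basis of root vectors. All but finitely many of its members are modes whose eigenvalue $\alpha^2$ is algebraically simple within its angular order, and is real if $\omega$ is real.
\item Let $\Theta>\pi/2$, let $\omega$ be real, and let $\epsilon_j\mu_j\ne\epsilon_{j+1}\mu_{j+1}$ for all $j<N$. Then $\cR_\omega$ is open and has a dense $G_\delta$ subset of radii with the following property. There is a sequence of eigenvalues for which both $|\Im\alpha^2|$ and the norms of the Riesz projections tend to infinity. For these radii there is no Riesz basis of root vectors.
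\end{enumerate}
\end{theorem}
\begin{proof}
\emph{I.}\quad Let $P_n,P_n^0$ run through the cluster projections of all orders $m$. Within one order, Lemma~\ref{lem:cluster} gives $\sum\|P_n-P_n^0\|^2\le C\nu_0^{-1/3}\le1/4$, after enlarging $\nu_0$. The $P_n^0$ are mutually orthogonal, and so are the $\cH_m$. Thus $Z:=I+\sum_n(P_n-P_n^0)P_n^0$ satisfies $\|Z-I\|\le1/2$. It maps $\ran P_n^0$ onto $\ran P_n$. So the spaces $\ran P_n$, of dimension at most two, form a Riesz basis of subspaces of their closed span $\cH'$.

By Lemma~\ref{lem:cluster} the remaining eigenvalues of the $T_m$ lie in a fixed bounded set. Since $T$ has compact resolvent, the sum $P_*$ of their Riesz projections has finite rank. It vanishes on $\cH'$. The closed space $\cH'\oplus\ran P_*$ contains all root vectors, and so equals $\cH$ by Theorem~\ref{thm:general} and Lemma~\ref{lem:equiv}. Therefore $P_*$ and the $P_n$ form a resolution. Apply Lemma~\ref{lem:scale}, and split the space belonging to $P_*$ into lines spanned by root vectors.

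\medskip\noindent\emph{II.}\quad Now every $P_n$ has rank one, which gives the basis and the simplicity. For real $\omega$, complex conjugation composed with the reflection $\theta\mapsto-\theta$ preserves $\cH_m$ and commutes with $T$. So $\sigma(T_m)$ is symmetric about the real axis. The image of a cluster is also symmetric and contains a single eigenvalue, which must be real.

\medskip\noindent\emph{III, 1.~step: reduction to a density statement.}\quad For $L\ge1$ let $\mathcal O_L$ be the set of $\br\in\cR_\omega$ for which some $T_m$ has an algebraically simple eigenvalue $\lambda$ with $|\Im\lambda|>L$, whose rank one projection has norm greater than $L$ in $\bH_0(\curl)$.

The sets $\cR_\omega$ and $\mathcal O_L$ are open. To see this, fix $\br^*$ and let $\Phi$ be the radial, piecewise linear map of the disc that takes $r_j^*$ to $r_j$. Then $D\Phi\to I$ uniformly as $\br\to\br^*$. The pullback $\bE\mapsto D\Phi^\top\bE\circ\Phi$ is a $(1+o(1))$-isometry of $\bH(\curl)$ and of $\bH_0(\curl)$. It commutes with rotations and preserves $\int\bE\cdot R\bH$. The pulled back operators $M_E,M_H$, and hence $K_E$, converge in norm to those for $\br^*$. Simple eigenvalues and their projections are continuous under such perturbations.

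Let $x$ be an eigenvector of $T$ or $T^t$ with $|\lambda|\ge1$. By \eqref{eq:half}, $\|x\|_{X_1}\le C|\lambda|^{1/2}\|x\|$ and $|\lambda|\|x\|_{X_{-1}}\le C\|x\|_{X_1}$. Interpolation and $\|x\|^2\le\|x\|_{X_s}\|x\|_{X_{-s}}$ give $\|x\|_{X_s}\asymp|\lambda|^{s/2}\|x\|$ for $|s|\le1$. Consequently, the norms of a rank one projection as above in the spaces $X_s$, $0\le s\le1$, are uniformly comparable. They equal the norms of its transpose in $X_{-s}$.

For $\br\in\bigcap_{L\in\mathbb N}\mathcal O_L$ the Riesz projections of $T$ and $T^t$ are thus unbounded in all these spaces. If there were a Riesz basis of root vectors, they would be coordinate projections for it, and hence uniformly bounded. By Baire's theorem it remains to show that each $\mathcal O_L$ is dense. Fix $\br^*\in\cR_\omega$ and $\tau\in(0,1)$.

\medskip\noindent\emph{2.~step: a crossing.}\quad As $\Theta>\pi/2$, there are parameters $l,t,(\theta_j)$ with $\Ai(t)\ne0$ and $|\delta_N^\epsilon-\delta_N^\mu|>\pi/2$. The component of $\{\Ai\ne0\}$ containing $t$ contains a zero of $\Ai'$. At that zero, with all $\theta_j=0$, both phases vanish. So there is a continuous path $(t(q),\theta_j(q))$, $q\in[0,1]$, with $\Ai(t(q))\ne0$, along which $\vartheta(q):=\delta_N^\epsilon-\delta_N^\mu$ satisfies
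\[
\cos\vartheta(0)>0>\cos\vartheta(1).
\]
For large $m$ we choose continuous functions $x_j(q)=mr_j^*/r_l^*+o(m)$, $j=1,\dots,N$, such that
\begin{gather*}
x_j=mr_j^*/r_l^*\quad(j<l),\qquad t(x_l,m)=t(q),\\
\arg\Hk(x_j)\equiv\theta_j(q)\bmod2\pi\quad(l<j<N),\qquad\Re\big(c_N^\mu\Hk'(x_N)\big)=0 .
\end{gather*}
Here $c_N^\sigma$ is computed from \eqref{eq:transfer} at the points $x_1,\dots,x_{N-1}$. This choice is possible for two reasons. First, the derivatives
\[
(\arg\Hk)'=\frac2{\pi x|\Hk|^2},\qquad(\arg\Hk')'=\frac{2(x^2-m^2)}{\pi x^3|\Hk'|^2}
\]
are bounded below for $x\ge(1+c)m$, by \eqref{eq:osc}. Second, $\arg c_N^\sigma\to\delta_N^\sigma(q)$ uniformly in $q$, by Lemma~\ref{lem:phase}.

Put $\nu(q):=x_N(q)$ and $r_j(q):=x_j(q)/x_N(q)$. Then $\br(q)\to\br^*$ uniformly as $m\to\infty$, and $\nu(q)$ is a Neumann value of $\mu$ for the radii $\br(q)$. By \eqref{eq:osc}, $\arg(c_N^\mu\Hk(\nu))$ is within $o(1)$ of a multiple of $\pi$. By continuity this multiple does not depend on $q$. So at $\nu(q)$ we have, with a fixed sign,
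\[
u^\epsilon(1)=\pm|c_N^\epsilon\Hk(\nu)|\big(\cos\vartheta(q)+o(1)\big).
\]
By Sturm's oscillation theorem, the sign of $u^\epsilon(1)$ gives the parity of the number of Dirichlet values of $\epsilon$ below $\nu(q)$. This number therefore differs for $q=0$ and $q=1$. Hence for some $n$ the $n$-th Dirichlet value $\tilde\nu(q)$, which is continuous in $q$, lies below $\nu(q)$ at one end of the path and above it at the other. At both ends $|\tilde\nu-\nu|\ge c$, by Lemma~\ref{lem:res} and $\cos\vartheta\ne0$.

\medskip\noindent\emph{3.~step: a nearly defective pair.}\quad The quantity $|\beta|$ in \eqref{eq:beta} is continuous in $q$, and is $O((\nu\tilde\nu)^{1/6})$. By the intermediate value theorem there is $q$ with
\[
\tilde\nu^2-\nu^2=2\tau|\beta| .
\]
At this $q$ we have $\tilde\nu-\nu=O(\nu^{-2/3})$. So $\nu$ and $\tilde\nu$ form a cluster, and the second part of Lemma~\ref{lem:trace} applies to both. The term $j=l$ in \eqref{eq:beta} has size $\asymp\nu^{1/3}$, because $\kappa_l\ne\kappa_{l+1}$. The other terms are $O(1)$. Thus $|\beta|\asymp\nu^{1/3}$.

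Multiply $\psi$ by a unimodular constant so that $\beta>0$. By Lemma~\ref{lem:matrix}, the matrix of \eqref{eq:reduced} in the basis $(\psi,\tilde\psi)$ is
\[
\beta\left[\begin{pmatrix}0&-1\\1&2\tau\end{pmatrix}+o(1)\right]\qquad(m\to\infty).
\]
The limit matrix has the simple eigenvalues $\tau\pm i\sqrt{1-\tau^2}$. Its eigenprojections have an entry of modulus $1/(2\sqrt{1-\tau^2})$. Therefore $T_m$ has a simple eigenvalue $\lambda$ with $|\Im\lambda|\sim\beta\sqrt{1-\tau^2}\to\infty$, whose projection has norm at least $1/(2\sqrt{1-\tau^2})-o(1)$ in $\cH$. By the first step its norm in $\bH_0(\curl)$ is comparable, with constants independent of $\tau$ and $m$. Choose $\tau$ close to $1$ and then let $m\to\infty$. This gives points of $\mathcal O_L$ converging to $\br^*$.
\end{proof}

\begin{remark}
For fixed $N$, $\Theta$ tends to zero with the contrast, because $\Ai'\Ai$ and $\Ai'\Bi$ are bounded. So part II covers the regime of \cite{Halla}. In that regime Halla also excludes the finitely many exceptional root vectors and backward modes, which we do not reprove.

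Let $\mu$ be constant. For a core and a cladding with $k=\epsilon_1/\epsilon_2$, the condition $\Theta<\pi/2$ means $\Ai\Bi'>k\Ai'\Bi$ on $\R$. A numerical evaluation, not used in any proof, gives roughly $1/900<k<156$. In the other direction, \eqref{eq:theta} and \eqref{eq:match} give
\[
\Theta\ge\sum_{j<N}\arcsin\frac{|\epsilon_j-\epsilon_{j+1}|}{\epsilon_j+\epsilon_{j+1}}.
\]
So part III applies to three layers with permittivities $6,1,6$. It also applies to layers alternating between $1$ and $1+\varepsilon$ as soon as $(N-1)\varepsilon/(2+\varepsilon)>\pi/2$. In particular, the smallness threshold in \cite{Halla} cannot be independent of the number of layers.
\end{remark}

\begin{remark}
We do not decide the borderline case $\Theta=\pi/2$, nor whether part III holds for all radii. In Theorem~\ref{thm:general} we do not know whether bounded variation can be dropped for coefficients that are not radial.
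\end{remark}

\begin{thebibliography}{99}
\bibitem{BDM} A.~N. Bogolyubov, A.~L. Delitsyn, M.~D. Malykh, On the root vectors of a cylindrical waveguide, \emph{Comput. Math. Math. Phys.} 41 (2001), 121--124.
\bibitem{BDS} A.~N. Bogolyubov, A.~L. Delitsyn, A.~G. Sveshnikov, On the completeness of the set of eigen- and associated functions of a waveguide, \emph{Comput. Math. Math. Phys.} 38 (1998), 1815--1823.
\bibitem{CM} M. Costabel, A. McIntosh, On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains, \emph{Math. Z.} 265 (2010), 297--320.
\bibitem{Davies} E.~B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{DS} N. Dunford, J.~T. Schwartz, \emph{Linear Operators, Part II}, Interscience, 1963.
\bibitem{Garnett} J.~B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.
\bibitem{Halla} M. Halla, Modal bases of coaxial electromagnetic step index fibers, arXiv preprint, March 2026.
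\bibitem{HM} M. Halla, P. Monk, On the analysis of waveguide modes in an electromagnetic transmission line, preprint.
\bibitem{Markus} A.~S. Markus, \emph{Introduction to the Spectral Theory of Polynomial Operator Pencils}, American Mathematical Society, 1988.
\bibitem{MS19} B. Mityagin, P. Siegl, Local form-subordination condition and Riesz basisness of root systems, \emph{J. Anal. Math.} 139 (2019), 83--119.
\bibitem{MS26} B. Mityagin, P. Siegl, Riesz property in the case of multiple eigenvalues, arXiv:2605.04659.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapters 9 and 10.
\bibitem{SS} Y. Shestopalov, Y. Smirnov, Eigenwaves in waveguides with dielectric inclusions: completeness, arXiv:1209.5525.
\bibitem{Shk} A.~A. Shkalikov, Perturbations of self-adjoint and normal operators with discrete spectrum, \emph{Russian Math. Surveys} 71 (2016), 907--964.
\bibitem{VK} G.~I. Veselov, P.~E. Krasnushkin, Dispersion properties of a two-layer screened round waveguide and complex waves in it, \emph{Dokl. Akad. Nauk SSSR} 260 (1981), 576--579.
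\end{thebibliography}

\end{document}
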